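\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}

\title{Simple Gaussian Rounding for Subdeterminant Maximization\\ under Partition Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\in\R^{n\times n}$ be a PSD matrix and $M$ a partition matroid of rank $k$ on $[n]$. Bansal and Xu, and independently Sun and Vondr\'ak, recently showed how to find a base $S$ of $M$ that maximizes $\det(A_{S,S})$ up to a factor $e^{O(k)}$. We give a short proof of this theorem, with the factor $10^k$. Starting from the fractional solution of Nikolov and Singh, we represent each part by a Gaussian combination of its vectors, and then resample every part once. The analysis consists of a classical estimate of Barvinok and one telescoping product.
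\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of subdeterminant maximization consists of a positive semidefinite (PSD) matrix $A\in\R^{n\times n}$ and a family of feasible subsets of $[n]$. The task is to choose a feasible $S$ whose principal minor $\det(A_{S,S})$ is as large as possible. This minor is a squared volume, and it measures the information in an experimental design \cite{Puk06} or the diversity of a set of items \cite{KT12}.

Suppose the feasible sets are the bases of a matroid of rank $k$. For uniform matroids, Nikolov \cite{Nik15} obtained an $e^{k+o(k)}$-approximation, and an exponential loss is unavoidable unless $\mathrm{P}=\mathrm{NP}$ \cite{CM13}. For partition matroids, Nikolov and Singh \cite{NS16} introduced a max-min relaxation whose value is within $e^k$ of the optimum. Estimates within $e^{O(k)}$ were later obtained for every matroid \cite{AOV18}.

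\medskip
{\bf From estimation to algorithms.}
These estimates do not produce a good base. For partition matroids, Ebrahimi, Straszak and Vishnoi \cite{ESV17} gave an algorithm whose ratio depends on the sizes of the parts, and Brown et al.\ \cite{BLP22} achieved $k^{O(k)}$. The gap to $e^{O(k)}$ was closed only in 2026, and we know of four ways to close it.

Bansal and Xu \cite{BX26} move the fractional solution along directions chosen from the Hessian of the relaxation until its support has size $O(k)$, and then apply \cite{ESV17}. Independently, Sun and Vondr\'ak \cite{SV26} merge the vectors of each part using $1/2$-stable random coefficients, and then round greedily. Theirs is the shortest previous proof and the closest to ours. Bansal, Li, Singh and Xu \cite{BLSX26} round a stronger relaxation by a walk guided by an entropic regularizer. Their algorithm is deterministic, covers all matroids, and needs no capacity inequality. Finally, the Markov chain algorithms of Chen and Liu \cite{CL26} for weighted counting of common bases make the method of conditional expectations efficient (see \cite[Remark 1.4]{BLSX26}). This last route loses almost nothing in the rounding, but rests on a full approximate counting scheme.

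\subsection{Our Result}

We give a simpler proof of the main theorem of \cite{BX26}, in the following explicit form.

\begin{theorem}
\label{thm:main}
Let $A\in\R^{n\times n}$ be a PSD matrix of rank $d$, let $M$ be a partition matroid on $[n]$ of rank $k\le d$, and let $\OPT$ be the maximum of $\det(A_{B,B})$ over the bases $B$ of $M$. A randomized polynomial-time algorithm finds a base $S$ that satisfies $\det(A_{S,S})\ge 10^{-k}\,\OPT$ with probability at least $3/4$.
\end{theorem}

Like \cite{BX26,SV26}, we start from the estimation result of \cite{NS16}. The rounding, which was the open part of the problem, is proved in full in Section~\ref{sec:rounding}. It uses just one property of the objective: squared volume is a PSD quadratic form in each vector. In particular, the cases $k=d$ and $k<d$ have the same proof.

\subsection{Technical Overview}

View $A$ as the Gram matrix of vectors $v_1,\dots,v_n$, and suppose that one vector must be chosen from each of the parts $P_1,\dots,P_k$. The relaxation supplies a distribution $(x_i)_{i\in P_a}$ on each part such that independent sampling has expected value $Z(x)\ge e^{-k}\,\OPT$. The difficulty is that this expectation may come from exponentially rare outcomes.

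Our algorithm has two steps. First, it represents part $P_a$ by the vector $u_a=\sum_{i\in P_a}\sqrt{x_i}\,g_iv_i$, where the $g_i$ are independent standard Gaussians. The squared volume $D_0$ spanned by $u_1,\dots,u_k$ is Barvinok's estimator for $Z(x)$ \cite{Bar99}, and it is typically at least $e^{-O(k)}Z(x)$. Second, for $a=1,\dots,k$, it replaces $u_a$ by a vector $v_i$ from $P_a$, chosen with probability proportional to $x_i$ times the resulting squared volume.

If $u_a$ were independent of the other current vectors, the mean squared volume before its replacement would equal the $x$-weighted average over the possible replacements. But the earlier choices depend on $u_a$. Our main observation is that the sampling rule pays exactly for this dependence. The probability of any given output telescopes against the successive volumes, which gives
\[
  \E\left[\frac{D_0}{\det(A_{S,S})}\right]\le 1 .
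\]
So the second step loses nothing in expected logarithm.

Starting from random combinations and replacing them one part at a time is due to \cite{ESV17}. Weighting the combinations by the solution of \cite{NS16}, and concluding from an expected logarithm by Markov's inequality, is due to \cite{SV26}. Both papers bound each replacement in the worst case, and so pay for the $\ell_1$-norm of the coefficients. As explained in \cite{SV26}, this rules out Gaussians. Their proof therefore needs logarithmic moment bounds for $1/2$-stable laws, a comparison between moments of the determinant of orders $2$ and $1/2$, and an entropy induction for polynomials in stable variables. The inequality above lets us use Barvinok's estimate in place of all three. Its proof is a change of measure of the kind used in annealed importance sampling \cite{Jar97,Nea01}.

\medskip
{\bf Organization.}
Section~\ref{sec:program} sets up the problem and states the result of \cite{NS16}. Section~\ref{sec:rounding} analyzes the rounding in exact arithmetic and proves Theorem~\ref{thm:main}. Appendix~\ref{sec:precision} contains the routine check that polynomially many bits suffice.

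\section{The Geometric Program}
\label{sec:program}

Write $A=V^\top V$, where $V$ has columns $v_1,\dots,v_n\in\R^d$. We assume that $\OPT>0$. This can be tested by matroid intersection, and otherwise every base is optimal.

As in \cite{BX26}, we may also assume that there are $k$ parts $P_1,\dots,P_k$, each of rank one. Indeed, a part from which $b$ elements are to be chosen can be replaced by $b$ copies of itself. Every original base can be realized in the new instance with the same value. Conversely, a selection of positive value never uses two copies of one element, so it gives an original base with the same value.

A base is now a \emph{transversal} $T=(t_1,\dots,t_k)\in P_1\times\dots\times P_k$. For $w_1,\dots,w_k\in\R^d$, let
\[
  D(w_1,\dots,w_k):=\det(W^\top W),\qquad\text{where } W=[w_1|\cdots|w_k].
\]
Thus $\det(A_{T,T})=D(v_{t_1},\dots,v_{t_k})$. By the Cauchy--Binet formula, $D$ is the sum of the squared $k\times k$ minors of $W$. Each minor is linear in each column, so \emph{$D$ is a PSD quadratic form in any one argument when the others are fixed.}

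Let $\Delta:=\{x\in\R^n_{\ge0}:\sum_{i\in P_a}x_i=1\text{ for all }a\}$. For $x\in\Delta$, the weights $x^T:=\prod_a x_{t_a}$ form a probability distribution on transversals. Its expected objective value is
\[
  Z(x):=\sum_T x^T\det(A_{T,T}).
\]

\begin{theorem}[Nikolov and Singh \cite{NS16}]
\label{thm:NS}
Given $A$ and $P_1,\dots,P_k$ as above, one can compute in polynomial time a point $x\in\Delta$ with $Z(x)\ge e^{-k}\,\OPT$.
\end{theorem}

We use only this statement, but recall how it arises. With $a(i)$ denoting the part that contains $i$, let
\[
  p_x(y):=\sum_{B\subseteq[n],\,|B|=k}\det(A_{B,B})\prod_{i\in B}x_iy_{a(i)},
  \qquad
  F(x):=\inf_{y>0,\ \prod_a y_a=1}\log p_x(y).
\]
The geometric program is $\max_{x\in\Delta}F(x)$. Its value is at least $\log\OPT$, as one sees by taking $x$ to be the indicator of an optimal transversal. It is a concave program, and can be solved to additive error $1$ in polynomial time. The polynomial $p_x$ is real stable, and its coefficient of $y_1\cdots y_k$ is $Z(x)$. Hence Gurvits' inequality \cite{Gur08} gives $Z(x)\ge (k!/k^k)\,e^{F(x)}\ge e^{1-k}e^{F(x)}$.

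The following example, also discussed in \cite{SV26}, shows why Theorem~\ref{thm:NS} does not by itself give an approximation algorithm.

\begin{example}
Let every part consist of the standard basis of $\R^k$, and let $x_i=1/k$ for all $i$. Then $\OPT=1$ and $Z(x)=k!/k^k\ge e^{-k}$. But a transversal drawn from $x$ has value zero, except with the exponentially small probability $k!/k^k$.
\end{example}

\section{Rounding Process}
\label{sec:rounding}

Fix any $x\in\Delta$ with $Z(x)>0$. We round it as follows.

\begin{enumerate}
\item Draw independent standard Gaussians $g_1,\dots,g_n$, and set $u_a:=\sum_{i\in P_a}\sqrt{x_i}\,g_iv_i$ for $a\in[k]$.
\item For $a=1,\dots,k$ in turn, choose $s_a\in P_a$, where $s_a=i$ has probability proportional to
\[
  x_i\,D(v_{s_1},\dots,v_{s_{a-1}},\,v_i,\,u_{a+1},\dots,u_k).
\]
Return $S=(s_1,\dots,s_k)$.
\end{enumerate}

Logarithms are natural. Let $\kappa:=-\E\log g_1^2=\gamma+\log2<1.271$, where $\gamma$ is Euler's constant.

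\begin{theorem}
\label{thm:rounding}
The returned transversal satisfies $\E\log\det(A_{S,S})\ge\log Z(x)-\kappa k$.
\end{theorem}

We analyze the two steps separately. For a transversal $T$ and $0\le a\le k$, define
\[
  D_a(T):=D(v_{t_1},\dots,v_{t_a},u_{a+1},\dots,u_k).
\]
Then $D_0:=D_0(T)$ does not depend on $T$, and $D_k(T)=\det(A_{T,T})$. The vectors $u_1,\dots,u_k$ are independent. Since $\E[g_ig_j]=\mathbf 1_{i=j}$, every quadratic form $q$ on $\R^d$ satisfies
\begin{equation}
\label{eq:mean}
  \E\,q(u_a)=\sum_{i\in P_a}x_i\,q(v_i).
\end{equation}

\subsection{Initialization}

The bound for the first step is Barvinok's analysis of the Gaussian estimator for mixed discriminants \cite{Bar99}. We include the argument, which applies to all $k\le d$.

\begin{lemma}[Gaussian start]
\label{lem:start}
We have $\E D_0=Z(x)$ and $\E\log D_0\ge\log Z(x)-\kappa k$.
\end{lemma}

\begin{proof}
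Let $q$ be a PSD quadratic form with $m:=\E\,q(u_a)>0$. Diagonalize $q(u_a)$ as a form in the $g_i$. By rotation invariance, it is distributed as $m\sum_j\lambda_jg_j^2$ for some $\lambda_j\ge0$ that sum to $1$. By concavity of the logarithm,
\begin{equation}
\label{eq:log}
  \E\log q(u_a)\ \ge\ \log m+\sum_j\lambda_j\,\E\log g_j^2\ =\ \log m-\kappa .
\end{equation}
The resulting bound is trivial for $m=0$.

Now let $Z_a:=\sum_T x^TD_a(T)$, so that $Z_0=D_0$ and $Z_k=Z(x)$. Given $u_{a+1},\dots,u_k$, the quantity $Z_{a-1}$ is a PSD quadratic form in $u_a$, and its mean is $Z_a$ by \eqref{eq:mean}. Hence $\E Z_{a-1}=\E Z_a$, and \eqref{eq:log} gives $\E\log Z_{a-1}\ge\E\log Z_a-\kappa$. Apply these for $a=k,\dots,1$.
\end{proof}

In particular, $D_0>0$ almost surely, and then the second step is well defined. Indeed, suppose that the $k$ current vectors are linearly independent when part $a$ is reached. Then $u_a$ lies outside the span of the other $k-1$, and hence so does some $v_i$ with $i\in P_a$ and $x_i>0$. So some weight is positive, and any choice of positive weight keeps the vectors linearly independent. This also shows that $\det(A_{S,S})>0$.

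\subsection{Telescoping Argument}

\begin{lemma}[Lossless resampling]
\label{lem:sweep}
We have $\E\big[D_0/\det(A_{S,S})\big]\le1$.
\end{lemma}

\begin{proof}
Fix a transversal $T$. If the first $a-1$ choices agree with $T$, then the total weight in part $a$ is
\[
  N_a(T):=\sum_{i\in P_a}x_i\,D(v_{t_1},\dots,v_{t_{a-1}},v_i,u_{a+1},\dots,u_k)
  =\E\big[D_{a-1}(T)\bigm|u_{a+1},\dots,u_k\big],
\]
where the equality is \eqref{eq:mean}. Let $R_a(T):=D_{a-1}(T)/N_a(T)$, with $R_a(T):=0$ if $N_a(T)=0$. This ratio depends only on $u_a,\dots,u_k$, and its mean over $u_a$ is at most $1$. Integrating over $u_1$ first, then over $u_2$, and so on, we get
\begin{equation}
\label{eq:product}
  \E\big[R_1(T)\cdots R_k(T)\big]\le1 .
\end{equation}
Now condition on $u=(u_1,\dots,u_k)$. For every $T$ that is returned with positive probability,
\[
  \Prb[S=T\mid u]\cdot\frac{D_0}{D_k(T)}
  \ =\ \frac{D_0}{D_k(T)}\prod_{a=1}^k\frac{x_{t_a}D_a(T)}{N_a(T)}
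  \ =\ x^T\prod_{a=1}^k\frac{D_{a-1}(T)}{N_a(T)}
  \ =\ x^T\prod_{a=1}^kR_a(T).
\]
Sum over these $T$ and take the expectation over $u$. As all the $R_a(T)$ are nonnegative, \eqref{eq:product} gives
\[
  \E\left[\frac{D_0}{\det(A_{S,S})}\right]
  \le\sum_Tx^T\,\E\big[R_1(T)\cdots R_k(T)\big]
  \le\sum_Tx^T=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
By Lemma~\ref{lem:sweep} and Jensen's inequality, $\E\log\big(D_0/\det(A_{S,S})\big)\le0$. So by Lemma~\ref{lem:start}, $\E\log\det(A_{S,S})\ge\E\log D_0\ge\log Z(x)-\kappa k$.
\end{proof}

\subsection{The Final Algorithm}

Compute $x$ by Theorem~\ref{thm:NS}, round it $200$ times independently, and return the best transversal found.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One run evaluates at most $n$ determinants of order $k$. Its loss $X:=\log\big(\OPT/\det(A_{S,S})\big)$ is nonnegative, and $\E X\le(1+\kappa)k$ by Theorems~\ref{thm:NS} and~\ref{thm:rounding}. By Markov's inequality,
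\[
  \Prb\big[\det(A_{S,S})<10^{-k}\,\OPT\big]=\Prb[X>k\log10]\le\frac{1+\kappa}{\log10}<\frac{2.271}{2.302}<0.99 .
\]
So all $200$ runs fail with probability at most $0.99^{200}<e^{-2}<1/4$.
\end{proof}

\begin{remark}
The same proof works with standard complex Gaussians, $D=\det(W^*W)$, and Hermitian forms. Then $|g_1|^2$ is exponential with mean $1$, so $\kappa$ becomes $\gamma<0.578$. Since $1.578/\log5<0.99$, the factor $10^{-k}$ in Theorem~\ref{thm:main} improves to $5^{-k}$.
\end{remark}

\appendix
\section{Finite Precision}
\label{sec:precision}

Let $A$ and $x$ be rational, of total bit size $L$, and put $\xi_i:=\sqrt{x_i}\,g_i$. The rounding never needs $V$. Each determinant it evaluates has the form $\det(C^\top AC)$, where every column of $C$ is a standard basis vector or the restriction of $\xi$ to one part. So each weight is a polynomial in $\xi$ of degree at most $2k$, with coefficients of magnitude at most $2^{\poly(L)}$, and it can be evaluated exactly at rational points.

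It remains to check that the total weights $N_a(S)$ are not too small. Fix a constant $\epsilon\in(0,1)$. In an exact run, each of the following events fails with probability at most $\epsilon$.
\begin{enumerate}
\item $\|g\|_2^2\le n/\epsilon$. This is Markov's inequality.
\item $D_0\ge e^{-(\kappa k+1)/\epsilon}Z(x)$. Apply Markov's inequality to $\log(Z(x)/D_0)+D_0/Z(x)$, which is nonnegative and has mean at most $\kappa k+1$ by Lemma~\ref{lem:start}.
\item $D_a(S)\ge(\epsilon/k)N_a(S)$ for all $a\in[k]$. In part $a$, an index $i$ that would violate this is chosen with probability at most $x_i\epsilon/k$.
\end{enumerate}
Applying Cauchy--Schwarz to each minor gives $D_{a-1}(S)\le\|g\|_2^2\,N_a(S)$. So when all three events hold,
\[
  N_a(S)\ \ge\ \Big(\frac{\epsilon^2}{nk}\Big)^{k}e^{-(\kappa k+1)/\epsilon}Z(x)\ \ge\ 2^{-\poly(L)}
  \qquad\text{for all }a\in[k].
\]
Along such a run, knowing $\xi$ to $\poly(L)$ bits determines each of the $k$ sampling distributions within total variation distance $\epsilon/k$. Gaussians of this precision, and the $k$ discrete choices, can be generated from fair bits in polynomial time with total error probability $\epsilon$. Thus a finite-precision run can be coupled to agree with an exact run with probability $1-O(\epsilon)$. If it ever meets a total weight of zero, it returns an arbitrary base of $M$. For a small enough constant $\epsilon$, the final algorithm fails with probability at most $e^{-2}+O(\epsilon)<1/4$.

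\end{document}
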